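\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\leb}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}

\begin{document}

\title[Schr\"odinger Bridge Dynamics with Regime Switching]{A Short Derivation of the Schr\"odinger Bridge Dynamics for Jump Diffusions with Regime Switching}
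\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlotchevski and Chen showed that if the reference measure of the Schr\"odinger bridge problem (SBP) comes from a regime-switching jump diffusion, then the bridge is a process of the same kind. They expressed its drift, jump intensity, switching rates and generator through a harmonic function $\varphi$. Their argument writes the density of the bridge as a stochastic exponential, applies Girsanov's theorem on compact time intervals, and pieces the results together.

We prove the same theorem, under the same hypotheses, directly from the density process. Optional stopping at the jump times gives the new jump intensity and the new switching rates at once. One use of the product rule gives the new Brownian motion. The stochastic equation and the generator then follow by regrouping terms. No change-of-measure theorem or representation theorem is quoted.
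\end{abstract}
\keywords{Schr\"odinger bridge, regime-switching jump diffusion, Doob transform, compensator, optional stopping}
\subjclass[2020]{60H10, 60G57, 60J25, 60J76}

\maketitle

\section{Introduction}

This note concerns the Schr\"odinger bridge problem (SBP) for a particle that diffuses and jumps in $\R^d$ according to coefficients selected by a randomly changing regime. The problem was introduced by Zlotchevski and Chen \cite{ZC25}. Their central result, \cite[Theorem 2.2.1]{ZC25}, gives the stochastic differential equation (SDE) and the generator of the bridge. Our purpose is to give a short and self-contained proof of that theorem.

\subsection{Set-up of the Model}

Fix $T>0$ and a finite set of regimes $\cS=\{1,\dots,|\cS|\}$. We write $y=(x,i)$ for a point of $\R^d\times\cS$, and $Y_t=(X_t,\Lambda_t)$, $t\in[0,T]$, for a c\`adl\`ag process in this space. The law of such a process is called a \textit{path measure}.

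The model has three independent noises. The first is a $d$-dimensional Brownian motion $B$. The second is a Poisson random measure $N$ with marks $z\in\R^\ell$ and intensity $\nu(dz)dt$, and we put $\tilde N:=N-\nu(dz)dt$. The third is a Poisson random measure $N_1$ with marks $w\in\R_+$ and intensity $\leb(dw)dt$, where $\leb$ is Lebesgue measure.

A switch from regime $i$ to regime $j\neq i$ occurs at rate $Q_{ij}(t,x)$ and moves the particle from $x$ to $\psi_{ij}(t,x)$. To encode this, choose disjoint intervals $\Delta_{ij}(t,x)\subseteq\R_+$ of lengths $Q_{ij}(t,x)$, depending measurably on $(t,x)$, and set
\[
(\beta,\alpha)(t,y,w):=\sum_{j\neq i}\big(\psi_{ij}(t,x)-x,\;j-i\big)\one_{\Delta_{ij}(t,x)}(w).
\]
The reference SDE is
\begin{equation}\label{eq:SDE}
\left\{
\begin{aligned}
dX_t&=b(t,Y_t)dt+\sigma(t,Y_t)dB_t+\int_{|z|\leq1}\gamma(t,Y_{t-},z)\tilde N(dt,dz)\\
&\qquad+\int_{|z|>1}\gamma(t,Y_{t-},z)N(dt,dz)+\int_{\R_+}\beta(t,Y_{t-},w)N_1(dt,dw),\\
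d\Lambda_t&=\int_{\R_+}\alpha(t,Y_{t-},w)N_1(dt,dw).
\end{aligned}
\right.
\end{equation}

\medskip\noindent\textbf{Assumption (C)}
\begin{enumerate}
\item The functions $b$, $\sigma$, $\psi_{ij}$, $Q_{ij}$, with values in $\R^d$, $\R^{d\times d}$, $\R^d$, $\R_+$ respectively, are measurable and locally bounded.
\item The $\R^d$-valued function $\gamma$ is measurable, and $|\gamma(t,y,z)|\leq c(t,y)(1\wedge|z|)$ for a locally bounded function $c$.
\item $\nu(\{0\})=0$ and $\int(1\wedge|z|^2)\nu(dz)<\infty$.
\end{enumerate}
\medskip

Solutions are understood in the weak sense. Thus $Y$ is adapted to a filtration $\{\cG_t\}$ satisfying the usual conditions, with respect to which $B$ is a Brownian motion and $N,N_1$ are Poisson random measures. The natural filtration $\{\cF_t\}$ of $Y$ may be smaller than $\{\cG_t\}$. The Markov property always refers to $\{\cF_t\}$.

\begin{dfn}
Let $\bR$ be a path measure and let $\rho_0,\rho_T$ be probability measures on $\R^d\times\cS$. A \textup{Schr\"odinger bridge} is a minimizer $\widehat\bP$ of the relative entropy $\KL{\bP}{\bR}$ among the path measures $\bP$ whose marginals at times $0$ and $T$ are $\rho_0$ and $\rho_T$.
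\end{dfn}

\subsection{Static Form of the Bridge}

We keep the standing hypotheses of \cite{ZC25}. Subscripts on $\bR$ denote marginals.

\medskip\noindent\textbf{Assumption (G)}
\begin{enumerate}
\item[(\textbf{G1})] From each starting point $(t,y)$ the SDE \eqref{eq:SDE} has a solution, with law $\bP^{t,y}$, and these laws form a strong Markov family.
\item[(\textbf{G2})] $\bR$ is the law of a solution of \eqref{eq:SDE}, strong Markov with the conditional laws $\bP^{t,y}$. Moreover $\bR_{0T}\ll\bR_0\otimes\bR_T$ and $\KL{\rho_0\otimes\rho_T}{\bR_{0T}}<\infty$.
\end{enumerate}
\medskip

As in \cite[Section 1.2]{ZC25}, we start from the static theory \cite[Section 2]{Leo14}, by which the bridge is unique and has the form
\begin{equation}\label{eq:fg}
\widehat\bP=\f(Y_0)\,\g(Y_T)\,\bR
\end{equation}
with measurable $\f,\g:\R^d\times\cS\to\R_+$. The theorem to be proved describes the measure \eqref{eq:fg} in terms of
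\[
\varphi(t,y):=\bE_{\bP^{t,y}}[\g(Y_T)].
\]
The static theory plays no further role: the proof applies to every probability measure of the form \eqref{eq:fg}.

\subsection{Main Results}

We work under (C), (G) and the harmonicity assumption (H), recalled in Section \ref{sec:noise}. The argument has three parts.

\subsection*{The density process}
In \textbf{Lemma \ref{lem:density}} we check that $D_t=\f(Y_0)\varphi(t,Y_t)$ is the density process of the bridge, not only for $\{\cF_t\}$ but also for the filtration that carries the noises.

\subsection*{The noises}
At a jump, $D$ is multiplied by the ratio of the values of $\varphi$ after and before the jump. This ratio is a predictable function of the time and the mark. Optional stopping therefore gives the new intensities of $N$ and $N_1$, in \textbf{Lemma \ref{lem:jumps}}. In \textbf{Lemma \ref{lem:BM}} we obtain the new Brownian motion by multiplying $D$ by a bounded test process.

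\subsection*{Schr\"odinger bridge SDE and generator}
A single identity converts integrals against the old noises into integrals against the new ones. Applied to \eqref{eq:SDE} it gives the SDE of the bridge, and applied to It\^o's formula it gives the generator. This proves \textbf{Theorem \ref{thm:main}}, which is \cite[Theorem 2.2.1]{ZC25} with a misprint in its last formula corrected.

\subsection{Background and Earlier Proofs}

Bridges driven by L\'evy processes were constructed by Privault and Zambrini \cite{PZ04}. Jump diffusions with one regime were treated in \cite{ZC24}, and \cite{ZC25} extends that treatment to several regimes. The later paper \cite{EKRW26} quotes the resulting dynamics and studies the Sinkhorn algorithm.

The proof in \cite{ZC25} has five stages. It computes the finite-dimensional distributions of $\widehat\bP$. It expands $(\partial_t+L)\log\varphi$ and applies It\^o's formula to $\log\varphi$. It matches the outcome with an exponential made of six integrals. It invokes a Girsanov theorem for jump diffusions on each compact subinterval of $(0,T)$. Finally, it assembles a consistent family of measures and identifies the result with $\widehat\bP$. These stages build, and then recognize, a change of measure that \eqref{eq:fg} supplies from the outset, and none of them appears below. For a Brownian motion plus a compound Poisson process, De Marco, Pham and Zanni \cite{DPZ26} apply It\^o's formula to the harmonic function itself, as we do. They then pass to a stochastic exponential and appeal to Girsanov's theorem.

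A second route goes through the generator. The formula $\varphi^{-1}(\partial_t+L)(\varphi f)$ is classical for the transform of Doob \cite{Doob57}; see Palmowski and Rolski \cite{PR02}. Versions for irregular $\varphi$ are due to L\'eonard \cite{Leo11} and to Bourdais, Oudjane and Russo \cite{BOR}. This formula identifies a martingale problem for $Y$ alone. To recover an SDE and its noises from it, one needs a representation theorem such as that of \cite{Kurtz11}.

The devices we use are not new. Lemmas \ref{lem:jumps} and \ref{lem:BM} are the two instances of Girsanov's theorem that the problem requires, and we prove them with ideas from the classical proofs. Evaluating the density at the atoms of a random measure is the idea behind \cite[Theorem III.3.17]{JS03}. The use of the product rule with the density is that of van Schuppen and Wong \cite{vSW74}. The complex exponential test process comes from the proof of L\'evy's characterization by Kunita and Watanabe \cite{KW67}. Our contribution is to arrange these devices so that each takes a few lines and the general theory is not needed.

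\subsection{Notation and Terminology}

Let $\cO:=(0,T)\times\R^d\times\cS$. A function on $\cO$ is \textit{of class $C^{1,2}$} if, in each regime, it is continuous together with its first derivative in $t$ and its first two derivatives in $x$. It is \textit{of class $C^{1,2}_c$} if it also has compact support in $\cO$. The symbol $\nabla$ acts on $x$, and $\ii=\sqrt{-1}$. Inside a time integral or a stochastic integral, a function written without arguments is evaluated at $(r,Y_{r-})$ or $(r,Y_{r-},e)$, where $r$ is the time variable and $e$ is the mark. Against $dr$ and $dB_r$ it makes no difference to use $Y_r$ instead.

Besides It\^o's formula and elementary martingale theory, we use the following two basic facts; see \cite[Chapter II]{IW89} or \cite[Chapters I--II]{JS03}.
\begin{enumerate}
\item[(F1)] A point measure $M(dr,de)$ has \textit{compensator} $\lambda_r(de)dr$, where $\lambda$ is a predictable kernel, if $\EE\iint W\,dM=\EE\iint W\lambda_r(de)dr$ for all predictable $W\geq0$. The compensator of a Poisson random measure is its intensity.
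\item[(F2)] For predictable $K$ and $H$, the integrals $\int K\cdot dB$ and $\iint H\,(dM-\lambda_r(de)dr)$ are defined, and are local martingales, when $\int|K|^2dr$ and $\iint H^2\lambda_r(de)dr$ are a.s.\ finite. They tend to $0$ in probability along any sequence of integrands for which these two quantities do.
\end{enumerate}
A ``Poisson random measure with state-dependent intensity'', in the language of \cite{ZC25}, is a point measure with that compensator.

\section{The Schr\"odinger Bridge}

Throughout this section (C) and (G) hold, and $(Y,B,N,N_1)$ is a solution of \eqref{eq:SDE} on $(\Omega,\{\cG_t\},\PP)$ for which $Y$ has law $\bR$. We set
\[
D_T:=\f(Y_0)\g(Y_T),\qquad\widehat\PP:=D_T\,\PP.
\]
By \eqref{eq:fg}, $Y$ has law $\widehat\bP$ under $\widehat\PP$. When working under $\widehat\PP$ we add its null sets to the filtration.

\subsection{Preliminaries on the Reference Process}

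Jumps and switches need not be treated separately. Let $\cE$ be the disjoint union of $\R^\ell$ and $\R_+$. Let $(M,\mu)$ equal $(N,\nu)$ on the first piece and $(N_1,\leb)$ on the second. By independence, $M$ is a Poisson random measure with intensity $\mu(de)dt$, and we put $\tilde M:=M-\mu(de)dt$. The state reached from $y=(x,i)$ through a mark is
\[
J(t,y,z):=\big(x+\gamma(t,y,z),\,i\big),\qquad J(t,y,w):=\big(x+\beta(t,y,w),\,i+\alpha(t,y,w)\big).
\]
Almost surely $M$ has at most one atom at each time, $Y$ jumps only at these times, and
\begin{equation}\label{eq:atom}
Y_t=J(t,Y_{t-},e)\quad\text{at every atom $(t,e)$ of $M$.}
\end{equation}
Let $\gamma_0(t,y,e)$ equal $\gamma(t,y,z)$ if $e=z$ with $|z|\leq1$, and $0$ for all other marks. For $h$ of class $C^{1,2}$, put $\delta h(t,y,e):=h(t,J(t,y,e))-h(t,y)$. The generator of \eqref{eq:SDE} is
\begin{equation}\label{eq:L}
Lh:=b\cdot\nabla h+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2h)+\int_\cE(\delta h-\gamma_0\cdot\nabla h)\,d\mu,
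\end{equation}
and we write $\cL:=\partial_t+L$. The part of the integral over $\R_+$ is the switching term $\sum_{j\neq i}Q_{ij}(t,x)\big(h(t,\psi_{ij}(t,x),j)-h(t,x,i)\big)$.

Call a measurable function $H(t,y,e)$ \textit{tame} if $\sup_e|H|$ and $\int H^2d\mu$ are locally bounded on $\cO$. By (C), $\gamma_0$ is tame. So is $\delta h$. Indeed, for $(t,y)$ in a compact subset of $\cO$ the points $J(t,y,e)$ stay bounded, whence
\[
|\delta h(t,y,z)|\leq C(1\wedge|z|),\qquad|\delta h(t,y,w)|\leq C\sum_{j\neq i}\one_{\Delta_{ij}(t,x)}(w).
\]
Taylor's formula shows in the same way that $Lh$ is locally bounded. Since c\`adl\`ag paths are bounded, locally bounded and tame integrands satisfy the conditions of (F2) on every $[s,t]\subset(0,T)$. On such an interval It\^o's formula reads
\begin{equation}\label{eq:Ito}
h(t,Y_t)-h(s,Y_s)=\int_s^t\cL h\,dr+\int_s^t\sigma^\top\nabla h\cdot dB+\int_s^t\!\!\int_\cE\delta h\,d\tilde M.
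\end{equation}
(To apply the usual formula in $\R^{d+1}$, extend $h$ smoothly to real values of $i$.)

\subsection{The Noises under the Bridge}\label{sec:noise}

From now on we impose the following hypothesis.

\medskip\noindent\textbf{Assumption (H)}\quad On $\cO$, the function $\varphi$ is positive and of class $C^{1,2}$, and $\cL\varphi=0$.
\medskip

\noindent In \cite{ZC25}, $\varphi$ is also required to be continuous up to $t=0$ and $t=T$, which we will not need. For $0<t<T$ define
\[
D_t:=\f(Y_0)\varphi(t,Y_t),\qquad\eta:=\frac{\sigma^\top\nabla\varphi}{\varphi},\qquad\kappa(t,y,e):=\frac{\varphi(t,J(t,y,e))}{\varphi(t,y)}.
\]
Then $\eta$ is locally bounded and $\kappa-1=\delta\varphi/\varphi$ is tame. Formula \eqref{eq:Ito} with $h=\varphi$ gives
\begin{equation}\label{eq:dD}
dD_t=D_{t-}\,\eta\cdot dB_t+D_{t-}\int_\cE(\kappa-1)\,\tilde M(dt,de),\qquad0<t<T.
\end{equation}

\begin{lem}\label{lem:density}
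$D_t=\EE[D_T\,|\,\cG_t]$ for $0<t<T$. Consequently, for every stopping time $\tau$ with values in $(0,T]$ and every $\cG_\tau$-measurable $\Phi$ that is non-negative or bounded,
\begin{equation}\label{eq:Bayes}
\widehat\EE[\Phi]=\EE[D_\tau\Phi].
\end{equation}
\end{lem}
\begin{proof}
The Markov property gives $D_t=\EE[D_T\,|\,\cF_t]$. Hence $\EE[D_t]=1$, and $D_t\to D_T$ in $L^1$ as $t\nearrow T$, because $Y_T=Y_{T-}$ a.s. By \eqref{eq:dD}, $D$ is a non-negative $\{\cG_t\}$-local martingale on each $[s,t]\subset(0,T)$. It is therefore a supermartingale with constant mean, that is, a martingale. Letting $t\nearrow T$ in $D_s=\EE[D_t\,|\,\cG_s]$ proves the first claim. The second follows by optional stopping.
\end{proof}

\begin{lem}\label{lem:jumps}
Under $\widehat\PP$, the compensator of $M$ is $\kappa(t,Y_{t-},e)\mu(de)dt$.
\end{lem}
\begin{proof}
Let $W\geq0$ be predictable. By monotone convergence we may assume that $W$ vanishes for marks outside a set of finite $\mu$-measure. The atoms with marks in that set occur at successive stopping times, and the value of $W$ at such an atom is known at that time. By \eqref{eq:atom}, $D_t=D_{t-}\,\kappa(t,Y_{t-},e)$ at every atom $(t,e)$. Integrating over $(0,T)\times\cE$, we obtain
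\[
\widehat\EE\iint W\,dM=\EE\iint W\kappa D_{t-}\,dM=\EE\iint W\kappa D_t\,d\mu\,dt=\widehat\EE\iint W\kappa\,d\mu\,dt.
\]
The first equality is \eqref{eq:Bayes} at each of the stopping times. The second is (F1) for the predictable integrand $W\kappa D_{t-}$. The third is \eqref{eq:Bayes} at each fixed time $t$.
\end{proof}

\begin{lem}\label{lem:BM}
Under $\widehat\PP$ there is a $\{\cG_t\}$-Brownian motion $\{\widehat B_t\}_{[0,T]}$ such that
\[
\widehat B_t-\widehat B_s=B_t-B_s-\int_s^t\eta\,dr\qquad\text{for }0<s<t<T.
\]
\end{lem}
\begin{proof}
Denote the right-hand side by $\widehat B_{s,t}$. Fix $s$ and $\xi\in\R^d$, and consider the bounded continuous process
\[
F_t:=\exp\big(\ii\,\xi\cdot\widehat B_{s,t}+\tfrac12|\xi|^2(t-s)\big),\qquad s\leq t<T.
\]
It satisfies $dF=\ii F\,\xi\cdot(dB-\eta\,dt)$, and \eqref{eq:dD} gives $d[D,F]=\ii DF\,\xi\cdot\eta\,dt$. The two $dt$ terms cancel in the product rule:
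\[
d(DF)=F\,dD+\ii D_-F\,\xi\cdot dB.
\]
So $DF$ is a $\PP$-local martingale. It is dominated by a constant times the uniformly integrable martingale $D$, and is therefore a martingale. For $A\in\cG_s$, \eqref{eq:Bayes} now gives
\[
\widehat\EE[F_t\one_A]=\EE[D_tF_t\one_A]=\EE[D_s\one_A]=\widehat\PP(A).
\]
Thus, under $\widehat\PP$, $\widehat B_{s,t}$ is independent of $\cG_s$ and is centered Gaussian with covariance $(t-s)I$. The continuous family $\{\widehat B_{s,t}\}$ therefore has the law of the increments of a Brownian motion on $(0,T)$. In particular it a.s.\ extends continuously to $s=0$ and $t=T$. Independence and the Gaussian law pass to the limit, and we take $\widehat B_t:=\widehat B_{0,t}$.
\end{proof}

\subsection{The SDE and the Generator of the Bridge}

We can now state and prove the theorem.

\begin{thm}[Zlotchevski--Chen]\label{thm:main}
Suppose that Assumptions \textup{(C)}, \textup{(G)} and \textup{(H)} hold. Under $\widehat\PP$, the process $Y$ has law $\widehat\bP$, with $Y_0\sim\rho_0$ and $Y_T\sim\rho_T$, and for $0<t<T$ it satisfies
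\begin{equation}\label{eq:bridgeSDE}
\left\{
\begin{aligned}
dX_t&=b^\varphi(t,Y_t)dt+\sigma(t,Y_t)d\widehat B_t+\int_{|z|\leq1}\gamma(t,Y_{t-},z)\tilde N^\varphi(dt,dz)\\
&\qquad+\int_{|z|>1}\gamma(t,Y_{t-},z)N(dt,dz)+\int_{\R_+}\beta(t,Y_{t-},w)N_1(dt,dw),\\
d\Lambda_t&=\int_{\R_+}\alpha(t,Y_{t-},w)N_1(dt,dw).
\end{aligned}
\right.
\end{equation}
Here, with $y=(x,i)$ and $\gamma,\beta,\alpha$ evaluated at $(t,y)$ and the relevant mark:
\begin{enumerate}
\item the drift is
\[
b^\varphi(t,y):=(b+\sigma\sigma^\top\nabla\log\varphi)(t,y)+\int_{|z|\leq1}\frac{\varphi(t,x+\gamma,i)-\varphi(t,y)}{\varphi(t,y)}\,\gamma\,\nu(dz);
\]
\item $\widehat B$ is a $d$-dimensional Brownian motion;
\item $N$ has compensator $\nu^\varphi(t,Y_{t-};dz)dt$, and $\tilde N^\varphi$ is $N$ minus this compensator, where
\[
\nu^\varphi(t,y;dz):=\frac{\varphi(t,x+\gamma,i)}{\varphi(t,y)}\,\nu(dz);
\]
\item $N_1$ has compensator $\leb^\varphi(t,Y_{t-};dw)dt$, where
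\[
\leb^\varphi(t,y;dw):=\frac{\varphi(t,x+\beta,i+\alpha)}{\varphi(t,y)}\,\leb(dw).
\]
On $\Delta_{ij}(t,x)$ this ratio equals $\varphi(t,\psi_{ij}(t,x),j)/\varphi(t,y)$.
\end{enumerate}
The generator of $Y$ under $\widehat\bP$ is
\begin{equation}\label{eq:bridgeL}
\begin{aligned}
L_{\widehat\bP}f(t,y):={}&\Big(b^\varphi\cdot\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2f)\Big)(t,y)\\
&+\int_{\R^\ell}\Big(f(t,x+\gamma,i)-f(t,y)-\one_{|z|\leq1}\gamma\cdot\nabla f(t,y)\Big)\nu^\varphi(t,y;dz)\\
&+\sum_{j\neq i}\frac{\varphi(t,\psi_{ij}(t,x),j)}{\varphi(t,y)}\,Q_{ij}(t,x)\big(f(t,\psi_{ij}(t,x),j)-f(t,y)\big).
\end{aligned}
\end{equation}
That is, for every $f$ of class $C^{1,2}_c$, the process $f(t,Y_t)-\int_0^t(\partial_r+L_{\widehat\bP})f(r,Y_r)dr$ is a martingale. Finally, everywhere on $\cO$,
\begin{equation}\label{eq:Doob}
(\partial_t+L_{\widehat\bP})f=\frac1\varphi\,(\partial_t+L)(\varphi f).
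\end{equation}
\end{thm}

\begin{proof}
The law of $Y$ and its marginals are given by the definition of $\widehat\PP$. Item (2) is Lemma \ref{lem:BM}. Items (3) and (4) are Lemma \ref{lem:jumps}, read on the two pieces of $\cE$. Put $\widehat M:=M-\kappa\,\mu(de)dt$.

\medskip\noindent\textit{Regrouping.} Let $K:\cO\to\R^d$ be measurable and locally bounded, let $H$ be tame, and let $0<s<t<T$. Then, $\widehat\PP$-a.s.,
\begin{equation}\label{eq:regroup}
\begin{aligned}
\int_s^tK\cdot dB+\int_s^t\!\!\int_\cE H\,d\tilde M={}&\int_s^tK\cdot d\widehat B+\int_s^t\!\!\int_\cE H\,d\widehat M\\
&+\int_s^t\Big(K\cdot\eta+\int_\cE H(\kappa-1)\,d\mu\Big)dr,
\end{aligned}
\end{equation}
where the stochastic integrals are formed under $\PP$ on the left and under $\widehat\PP$ on the right. To see this, take simple predictable processes $K_n$ with $\int_s^t|K_n-K|^2dr\to0$ in $\PP$-probability, and take $H_n:=H\one_{\cE_n}$ with $\cE_n\nearrow\cE$ and $\mu(\cE_n)<\infty$. For $(K_n,H_n)$ all the integrals are defined pathwise, and \eqref{eq:regroup} is just the definition of $\widehat B$ and $\widehat M$. Since $\widehat\PP\ll\PP$, convergence in $\PP$-probability implies convergence in $\widehat\PP$-probability. The four stochastic integrals therefore converge in $\widehat\PP$-probability by (F2), as $\sup_e\kappa$ is locally bounded. The last term converges by the Cauchy--Schwarz inequality.

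\medskip\noindent\textit{The SDE.} Apply \eqref{eq:regroup} to each coordinate of \eqref{eq:SDE}, with $K$ a row of $\sigma$ and $H$ the corresponding coordinate of $\gamma_0$. The integrals over $|z|>1$ and against $N_1$ are finite sums and are unchanged. The drift becomes
\[
b+\sigma\eta+\int_\cE\gamma_0(\kappa-1)\,d\mu=b^\varphi,
\]
which is \eqref{eq:bridgeSDE}.

\medskip\noindent\textit{The generator.} The last two lines of \eqref{eq:bridgeL} add up to $\int_\cE(\delta f-\gamma_0\cdot\nabla f)\kappa\,d\mu$. Subtracting \eqref{eq:L}, we get
\begin{equation}\label{eq:diff}
L_{\widehat\bP}f-Lf=\sigma^\top\nabla f\cdot\eta+\int_\cE\delta f\,(\kappa-1)\,d\mu.
\end{equation}
This is the integrand of the last term of \eqref{eq:regroup} for $K=\sigma^\top\nabla f$ and $H=\delta f$. Put $G:=(\partial_t+L_{\widehat\bP})f$, and note that $f$ and $G$ vanish for $t$ near $0$ and $T$. By \eqref{eq:Ito} with $h=f$ and \eqref{eq:regroup}, the process $f(t,Y_t)-\int_0^tG\,dr$ is a $\widehat\PP$-local martingale.

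To see that it is a martingale, we may assume $f\geq0$, since every function of class $C^{1,2}_c$ is a difference of two non-negative ones. Then $G$ is bounded on the support of $f$ and non-negative off it, so $G$ is bounded below. Along a localizing sequence, $\widehat\EE\int_0^{\tau_n}G\,dr\leq\sup f$, and Fatou's lemma gives $\widehat\EE\int_0^T|G|\,dr<\infty$. The local martingale is thus dominated by an integrable variable.

\medskip\noindent\textit{The identity \eqref{eq:Doob}.} Insert the Leibniz rule and $\delta(\varphi f)=f\,\delta\varphi+\varphi\,\delta f+\delta\varphi\,\delta f$ into \eqref{eq:L}:
\[
\cL(\varphi f)=f\,\cL\varphi+\varphi\,\cL f+\sigma^\top\nabla f\cdot\sigma^\top\nabla\varphi+\int_\cE\delta f\,\delta\varphi\,d\mu.
\]
The first term vanishes by (H). Dividing by $\varphi$ and comparing with \eqref{eq:diff} completes the proof.
\end{proof}

\noindent\textbf{Remark.} In the November 2025 version of \cite{ZC25}, formula \eqref{eq:Doob} is printed with $1/f$ in place of $1/\varphi$. This is a misprint: replacing $f$ by $2f$ would double the left-hand side and leave the right-hand side unchanged. The form \eqref{eq:Doob} is the one used later in that paper, in the proof of its Theorem 3.2.4.

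\medskip\noindent\textbf{Remark.} The initial time is immaterial. For $(s,y)\in\cO$, replace $\bR$ by $\bP^{s,y}$ and $\f$ by the constant $1/\varphi(s,y)$. The same proof gives \eqref{eq:bridgeSDE} and \eqref{eq:bridgeL} on $(s,T)$ under
\[
\widehat\bP^{s,y}:=\frac{\g(Y_T)}{\varphi(s,y)}\,\bP^{s,y}.
\]
These measures are the conditional laws of the bridge. Indeed, let $\tau$ be an $\{\cF_t\}$-stopping time with values in $(0,T)$, let $A\in\cF_\tau$, and let $\Psi$ be a bounded measurable functional of the path after $\tau$. The strong Markov property of $\bR$ and \eqref{eq:Bayes} give
\[
\widehat\EE[\one_A\Psi]=\EE\big[\one_AD_\tau\,\bE_{\widehat\bP^{\tau,Y_\tau}}[\Psi]\big]=\widehat\EE\big[\one_A\,\bE_{\widehat\bP^{\tau,Y_\tau}}[\Psi]\big].
\]
So the bridge is strong Markov, and $L_{\widehat\bP}$ is its generator from every starting point in $\cO$.

\begin{thebibliography}{99}

\bibitem{BOR}
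T. Bourdais, N. Oudjane and F. Russo.
Exponential twist of probability measures: drift correction in term of a generalized gradient.
arXiv:2407.08291, version of August 2026.

\bibitem{DPZ26}
S. De Marco, H. Pham and D. Zanni.
Schr\"odinger bridges with jumps for time series generation.
arXiv:2602.20011, 2026.

\bibitem{Doob57}
J. L. Doob.
Conditional Brownian motion and the boundary limits of harmonic functions.
\textit{Bull. Soc. Math. France}, 85:431--458, 1957.

\bibitem{EKRW26}
K. Eichinger, A. Kazeykina, Z. Ren and H. Wang.
Exponential convergence of the Sinkhorn algorithm for the Schr\"odinger bridge with regime switching.
arXiv:2607.19176, 2026.

\bibitem{IW89}
N. Ikeda and S. Watanabe.
\textit{Stochastic Differential Equations and Diffusion Processes}.
North-Holland, second edition, 1989.

\bibitem{JS03}
J. Jacod and A. N. Shiryaev.
\textit{Limit Theorems for Stochastic Processes}.
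Springer, second edition, 2003.

\bibitem{KW67}
H. Kunita and S. Watanabe.
On square integrable martingales.
\textit{Nagoya Math. J.}, 30:209--245, 1967.

\bibitem{Kurtz11}
T. G. Kurtz.
Equivalence of stochastic equations and martingale problems.
In \textit{Stochastic Analysis 2010}, pages 113--130. Springer, 2011.

\bibitem{Leo11}
C. L\'eonard.
Stochastic derivatives and generalized $h$-transforms of Markov processes.
arXiv:1102.3172, 2011.

\bibitem{Leo14}
C. L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal transport.
\textit{Discrete Contin. Dyn. Syst.}, 34(4):1533--1574, 2014.

\bibitem{PR02}
Z. Palmowski and T. Rolski.
A technique for exponential change of measure for Markov processes.
\textit{Bernoulli}, 8(6):767--785, 2002.

\bibitem{PZ04}
N. Privault and J.-C. Zambrini.
Markovian bridges and reversible diffusion processes with jumps.
\textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40(5):599--633, 2004.

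\bibitem{vSW74}
J. H. van Schuppen and E. Wong.
Transformation of local martingales under a change of law.
\textit{Ann. Probab.}, 2(5):879--888, 1974.

\bibitem{ZC24}
A. Zlotchevski and L. Chen.
Schr\"odinger bridge problem for jump diffusions.
arXiv:2411.13765, 2024.

\bibitem{ZC25}
A. Zlotchevski and L. Chen.
The Schr\"odinger bridge problem for jump diffusions with regime switching.
arXiv:2511.06079, 2025.

\end{thebibliography}

\end{document}
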